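\documentclass[a4paper,10pt]{scrartcl}
\KOMAoptions{parskip=half}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pR}{p_{\mathrm{R}}}
\newcommand{\pT}{p_{\mathrm{Tr}}}
\newcommand{\AR}{\cA_{\mathrm{R}}}
\newcommand{\AT}{\cA_{\mathrm{Tr}}}

\begin{document}

\title{A Short Proof of the Structure Theorem\\ for Idempotent Markov Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of G\"artner and K\"ummerer's classification of idempotent Markov operators on von Neumann algebras. The elements which stabilize the kernel of such an operator $P$ form an algebra. This algebra contains both the range and the support projection $p$ of $P$, and all its elements satisfy $mp=P(m)p$. Two substitutions in this formula yield the classification. The Kadison-Schwarz inequality is used once, and the remaining steps are algebraic. The concrete form of the Choi-Effros product and the abstract Poisson integral follow.
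\end{abstract}

\section{Introduction}

This paper is concerned with the structure of normal unital completely positive projections $P$ on a von Neumann algebra $\cA$. In their study of recurrence and transience, A.~G\"artner and B.~K\"ummerer classified these maps \cite[Thm.\,7.1]{gk}: such a map compresses to its recurrent corner $p\cA p$, applies a faithful conditional expectation there, and fills the transient corner with a completely positive function of the result. Their description of the Choi-Effros product, their Poisson integral, and their representation of idempotent entanglement breaking channels all rest on this theorem.

The substance of the theorem lies in two facts: $p$ commutes with $P(\cA)$, and the compression of $P$ to $p\cA p$ is a conditional expectation. In \cite{gk} the first is imported from Effros and St{\o}rmer \cite[Lem.\,1.2]{es} and the second from K\"ummerer and Nagel \cite[Thm.\,2.4]{kn}. The shortest earlier route known to us also treats them separately. The first fact is obtained from a chain of operator inequalities, due to Arveson (\cite[Sect.\,2.1]{arv}, cf.\ \cite[Lem.\,6.3]{brw}). For the second, one uses the Schwarz inequality and faithfulness to place the compressed range in the multiplicative domain of the compressed map, and then applies Choi's theorem on such domains \cite{choi}. For matrix algebras the classification has been proved again in \cite{kit} and \cite{afk}.

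Here both facts are instances of one formula. The set of all $m\in\cA$ with $(\ker P)\,m\subseteq\ker P$ is trivially an algebra. It contains $p$ and $P(\cA)$, and a one-line argument gives
\[
  mp=P(m)p
\]
for each of its elements. For $a,b\in P(\cA)$, the choice $m=pa$ gives the commutation and the choice $m=ab$ shows that the compressed range is an algebra. Neither Arveson's inequalities nor a theorem on the faithful case is needed, and we use no ergodic theory, dilations, or multiplicative domains.

The one estimate in the proof is classical. It says that $P(\cA)$ stabilizes $\ker P$, which is the identity $P(xa)=P(P(x)a)$ of Choi and Effros (cf.\ \cite[Thm.\,3.1]{ce}, and \cite{es} for Jordan algebras); we include its proof. The closest relative of our argument is Prunaru's proof of the Choi-Effros theorem \cite{pru}, which shows by induction on the length of words that $P$ has an ideal as its kernel on the C$^*$-algebra generated by $P(\cA)$. The support projection plays no role there. Our contribution is to work with the whole stabilizer, which needs no induction and contains $p$, so that the commutation requires no argument of its own.

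Section~\ref{sec:prelim} fixes the notation and identifies the recurrent and transient projections of an idempotent. The formula above is proved in Section~\ref{sec:stab}, and the classification in Section~\ref{sec:idem}. In Section~\ref{sec:poisson} we deduce the characterization of weak* mean ergodicity by Poisson integrals from \cite[Thm.\,8.3]{gk}.

\section{Notation and Preliminaries}\label{sec:prelim}

Let $\cA$ be a von Neumann algebra, and write $p^\bot:=\one-p$ for an orthogonal projection $p\in\cA$. A \emph{Markov operator} is a normal unital completely positive map $T:\cA\to\cA$. It preserves adjoints and satisfies the \emph{Kadison-Schwarz inequality} $T(x)^*T(x)\leq T(x^*x)$. Its fixed space $\cF(T)$ is weak* closed. If $s$ is the support of a normal state $\varphi$, then for all $x\in\cA$
\begin{equation}\label{eq:supp}
  \varphi(x)=\varphi(xs)=\varphi(sx),\qquad\text{and}\qquad \varphi(x^*x)=0\iff xs=0 .
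\end{equation}
We take only textbook facts of this kind for granted (see, e.g., \cite{tak}).

The following notions are those of \cite{gk}. A normal state $\varphi$ is \emph{stationary} if $\varphi\circ T=\varphi$, and the supremum $\pR$ of the supports of these states is the \emph{maximal positive recurrent projection}. A \emph{potential} is the sum of a strongly convergent series $\sum_{n\geq0}T^n(x)$ with $x\geq 0$, and the supremum $\pT$ of the supports of all potentials is the \emph{maximal transient projection}. We put $\AR:=\pR\cA\pR$ and $\AT:=\pT\cA\pT$.

A \emph{normal conditional expectation} is an idempotent Markov operator $Q$ whose range is a subalgebra, hence a von Neumann subalgebra. Its module property is recovered in Remark~\ref{rem:module}. It is \emph{faithful} if $Q(x^*x)=0$ only for $x=0$.

\begin{lem}\label{lem:supp}
Let $P:\cA\to\cA$ be an idempotent Markov operator, $p:=\pR$, and $x\in\cA$.
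\begin{enumerate}[label=(\alph*)]
  \item $P(x)=P(xp)=P(px)$.
  \item $P(x^*x)=0$ if and only if $xp=0$.
  \item $\pT=p^\bot$.
\end{enumerate}
\end{lem}

\begin{proof}
The stationary normal states are exactly the states $\psi\circ P$ with $\psi$ a normal state. Since normal states separate the points of $\cA$, (a) and (b) follow from \eqref{eq:supp}. For $x\geq0$ the series $\sum_n P^n(x)=x+P(x)+P(x)+\ldots$ converges if and only if $P(x)=0$, and its sum is then $x$. By (b), the potentials are therefore the positive elements of $p^\bot\cA p^\bot$, which gives (c).
\end{proof}

\section{The Stabilizer of the Kernel}\label{sec:stab}

In this section $P:\cA\to\cA$ is an idempotent Markov operator and $p:=\pR$. The kernel $\cK:=\ker P$ is a self-adjoint subspace. Its \emph{stabilizer}
\[
  \cM:=\{m\in\cA\mid \cK m\subseteq\cK\}
\]
is evidently closed under linear combinations and products.

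\begin{prop}\label{prop:key}
The algebra $\cM$ contains $p$ and $P(\cA)$, and
\begin{equation}\label{eq:key}
  mp=P(m)p\qquad\text{for all }m\in\cM .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:supp}(a) we have $p\in\cM$. Let $a\in P(\cA)$, $k\in\cK$, and $\lambda\in\mathbb{C}$. The element $x:=a+\lambda k^*$ satisfies $P(x)=a$, so $a^*a\leq P(x^*x)$ by the Kadison-Schwarz inequality. Applying $P$ we get
\[
  0\leq P(x^*x)-P(a^*a)=\bar\lambda\,P(ka)+\lambda\,P(ka)^*+|\lambda|^2P(kk^*).
\]
Divide by $|\lambda|$ and let $\lambda\to0$ in the four directions $\pm1,\pm i$. This gives $P(ka)=0$, hence $a\in\cM$.

Now let $m\in\cM$ and $d:=m-P(m)$. Then $d\in\cM$ and $d^*\in\cK$, so $d^*d\in\cK$, and $dp=0$ by Lemma~\ref{lem:supp}(b).
\end{proof}

\begin{cor}\label{cor:two}
For all $a,b\in P(\cA)$ we have $pa=ap$ and $(pa)(pb)=pP(ab)$.
\end{cor}

\begin{proof}
With $m=pa$, Equation~\eqref{eq:key} reads $pap=P(pa)p=ap$. The same for $a^*$ gives $pap=pa$. With $m=ab$ it reads $abp=P(ab)p$, which is the second assertion, as $p$ commutes with $a$, $b$, and $P(ab)$.
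\end{proof}

\begin{rem}\label{rem:module}
Since $x-P(x)\in\cK$, the inclusion $P(\cA)\subseteq\cM$ means that $P(xa)=P(P(x)a)$ for $x\in\cA$ and $a\in P(\cA)$. If $P(\cA)$ is an algebra, the right-hand side is $P(x)a$, and taking adjoints gives $P(ax)=aP(x)$ as well. So our definition of a conditional expectation agrees with the one by the module property.
\end{rem}

\section{Classification of Idempotent Markov Operators}\label{sec:idem}

It remains to write $P$ in block form. For a projection $0\neq p\in\cA$, a \emph{pair over $p$} consists of a faithful normal conditional expectation $Q:p\cA p\to p\cA p$ and a normal unital completely positive map $S:Q(p\cA p)\to p^\bot\cA p^\bot$. We allow $p=\one$, in which case $S=0$.

\begin{thm}[{\cite[Thm.\,7.1]{gk}}]\label{thm:main}
For a Markov operator $P:\cA\to\cA$ and $p:=\pR$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
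  \item $P^2=P$.
  \item There are a faithful normal conditional expectation $Q:\AR\to\AR$ and a normal unital completely positive map $S:Q(\AR)\to\AT$ with
  \begin{equation}\label{eq:form}
    P(x)=Q(pxp)+S(Q(pxp))\qquad(x\in\cA).
  \end{equation}
\end{enumerate}
If these hold, then $Q(x)=pP(x)p$ for $x\in\AR$ and $Q(\AR)=pP(\cA)p$, and $P$ is a conditional expectation precisely when $S$ is a *-homomorphism.

Moreover, for every projection $0\neq p\in\cA$, Equation~\eqref{eq:form} is a bijection between the pairs over $p$ and the idempotent Markov operators with $\pR=p$.
\end{thm}

\begin{proof}
\emph{(i)$\Rightarrow$(ii):} By Corollary~\ref{cor:two}, $p$ commutes with $P(\cA)$ and $\cN:=pP(\cA)$ is an algebra. Let $Q$ be the Markov operator $y\mapsto pP(y)p$ on $\AR$. Lemma~\ref{lem:supp}(a) gives
\begin{equation}\label{eq:PQ}
  Q(pxp)=pP(x)\qquad\text{and}\qquad P(Q(pxp))=P(x)\qquad(x\in\cA).
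\end{equation}
By the first identity $Q$ has range $\cN$. By the second, $Q^2=Q$, and $Q(y^*y)=0$ with $y\in\AR$ implies $P(y^*y)=0$, hence $y=yp=0$. Thus $Q$ is a faithful normal conditional expectation.

For $b\in\cN$ put $S(b):=p^\bot P(b)p^\bot$. This is a normal unital completely positive map into $p^\bot\cA p^\bot$, which is $\AT$ by Lemma~\ref{lem:supp}(c). By \eqref{eq:PQ}, the right-hand side of \eqref{eq:form} equals $pP(x)+p^\bot P(x)=P(x)$.

\emph{(ii)$\Rightarrow$(i) and the bijection:} In (ii), the choice $x=\one$ gives $\pT=p^\bot$, so $(Q,S)$ is a pair over $p$. Consider, more generally, any pair $(Q,S)$ over any projection $p\neq0$, and define $P$ by \eqref{eq:form}. Then $P$ is a Markov operator with $pP(x)p=Q(pxp)$. Hence $Q(pxp)$ does not change when $x$ is replaced by $P(x)$, and so $P^2=P$. Since $Q$ is faithful,
\[
  P(x^*x)=0\iff Q(px^*xp)=0\iff xp=0 .
\]
Comparison with Lemma~\ref{lem:supp}(b), for $x=p^\bot$ and $x=\pR^\bot$, shows that $\pR=p$. The pair is recovered from $P$ by $Q(y)=pP(y)p$ for $y\in p\cA p$ and $S(b)=P(b)-b$ for $b\in Q(p\cA p)$. So the correspondence is injective, and it is surjective by the first part.

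Finally, $P(\cA)=\{b+S(b)\mid b\in Q(\AR)\}$ is the graph of $S$. The product of $b+S(b)$ and $c+S(c)$ is $bc+S(b)S(c)$, which lies in this graph if and only if $S(b)S(c)=S(bc)$. Thus $P(\cA)$ is an algebra if and only if $S$ is multiplicative.
\end{proof}

\begin{cor}[Choi-Effros product, {\cite[Cor.\,7.2]{gk}}]\label{cor:ce}
Let $P$ be an idempotent Markov operator and $p:=\pR$. With the product $a\diamond b:=P(ab)$ and the norm and involution of $\cA$, the space $P(\cA)$ is an abstract von Neumann algebra, and $P$ restricts to a *-isomorphism from $pP(\cA)p$ onto $(P(\cA),\diamond)$.
\end{cor}

\begin{proof}
Since $P(pa)=a$ for $a\in P(\cA)$, the map $a\mapsto pa$ is a bijection onto the von Neumann algebra $\cN=pP(\cA)p$, with inverse $P|_{\cN}$. Both maps are contractive and preserve adjoints, and $p(a\diamond b)=(pa)(pb)$ by Corollary~\ref{cor:two}. Hence the whole structure of $\cN$ is transported to $P(\cA)$.
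\end{proof}

Complete positivity was used only through the Kadison-Schwarz inequality. The theorem and its proof therefore remain valid if ``completely positive'' is replaced throughout by ``satisfying the Kadison-Schwarz inequality''. For matrix algebras such an extension is contained in \cite{afk}.

\section{Mean Ergodicity and Poisson Integrals}\label{sec:poisson}

We now turn to an arbitrary Markov operator $T:\cA\to\cA$. An \emph{ergodic projection} for $T$ is a map $P$ in the pointwise weak* closure of the convex hull of the powers of $T$ with $TP=PT=P=P^2$. Every pointwise weak* cluster point of the Ces\`aro means of $T$ is one. Such a $P$ is unital and completely positive with range $\cF(T)$, and it has the same stationary normal states as $T$. If there is a normal ergodic projection, $T$ is called \emph{weak* mean ergodic}.

\begin{thm}[{\cite[Thm.\,8.3]{gk}}]
For a Markov operator $T:\cA\to\cA$ and $p:=\pR$ the following are equivalent:
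\begin{enumerate}[label=(\roman*)]
  \item $T$ is weak* mean ergodic.
  \item $P(p)=\one$ for some ergodic projection $P$.
  \item The map $a\mapsto pap$ is injective on $\cF(T)$.
  \item Some ergodic projection $P$ restricts to a *-isomorphism from $p\cF(T)p$ onto $(\cF(T),\diamond)$, where $a\diamond b:=P(ab)$.
\end{enumerate}
\end{thm}

The isomorphism in (iv) is the \emph{abstract Poisson integral} of \cite{gk}.

\begin{proof}
\emph{(i)$\Rightarrow$(iv):} Apply Corollary~\ref{cor:ce} to a normal ergodic projection. Its maximal positive recurrent projection is $p$.

\emph{(iv)$\Rightarrow$(ii):} An isomorphism maps the unit $p$ to the unit $\one$.

\emph{(ii)$\Rightarrow$(iii):} For every state $\psi$ the state $\psi\circ P$ vanishes on $p^\bot$. By the Cauchy-Schwarz inequality, $a=P(a)=P(pap)$ for all $a\in\cF(T)$.

\emph{(iii)$\Rightarrow$(i):} Let $P$ be an ergodic projection and $(x_i)$ an increasing net of positive elements with supremum $x$. As $T$ is normal, $h:=P(x)-\bigvee_iP(x_i)$ is a positive element of $\cF(T)$. Every stationary normal state $\varphi$ satisfies $\varphi(h)=\varphi(x)-\sup_i\varphi(x_i)=0$. Hence $php=0$ by \eqref{eq:supp}, and $h=0$ by (iii). So $P$ is normal.
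\end{proof}

As noted in \cite{gk}, the equivalence of (i) and (ii) is due to {\L}uczak \cite[Thm.\,5]{luc}, and that of (i) and (iii) goes back to Frigerio and Verri \cite{fv}. The last step above is a direct form of the separation criterion \cite[Thm.\,1.2]{kn}.

\end{document}
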